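\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eps}{\epsilon}
\newcommand{\mcG}{\mathcal{G}}
\DeclareMathOperator{\hlp}{hlp}
\DeclareMathOperator{\tr}{tr}

\title[Subexponential hyperlinear profile by long division]
{Subexponential hyperlinear profile\\ by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Slofstra's theorem that the hyperlinear profile of a
finitely-presented group can be at least $\exp(1/\eps^{\alpha})$ for some
$\alpha>0$. Our group has five generators and ten relations, and the lower
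bound needs only long division and the parallelogram law. The argument reaches
$\alpha=1/2$ and works in every unitarily invariant norm.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite presentation $G=\langle S:R\rangle$, and write
$\norm{A}_f=\sqrt{\tr(A^*A)/d}$ for a $d\times d$ matrix $A$. A homomorphism
$\phi$ from the free group on $S$ to the $d\times d$ unitary matrices is an
\emph{$\eps$-representation of $G$ of dimension $d$} if
$\norm{\phi(u)-\phi(v)}_f\leq\eps$ for each defining relation $u=v$. The
hyperlinear profile records how large $d$ must be for such a map to distinguish
a given word from the identity.

\begin{defn}[\cite{SV18}]
For a word $w$ and $\delta,\eps>0$, let $\hlp(w;\delta,\eps)$ be the least
dimension of an $\eps$-representation $\phi$ with
$\norm{\phi(w)-1}_f\geq\delta$. If there is none, the value is $+\infty$.
\end{defn}

Slofstra and Vidick \cite{SV18} found a group in which this function grows
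polynomially in $1/\eps$. Slofstra \cite[Theorem 1.2]{Sl18} then constructed a
finitely-presented group with a non-trivial element $w$ such that, for each
$0<\alpha<1/2$, there are constants $C,C'>0$ with
\begin{equation}\label{E:slofstra}
  \hlp(w;\delta,\eps)\geq C'\exp\bigl[C(\delta/\eps)^{\alpha}\bigr]
  \qquad\text{for all }\delta,\eps>0.
\end{equation}
His proof rests on a quantitative Higman embedding theorem \cite{BORS02} and on
the Gowers--Hatami stability theorem \cite{GH17}.

The closest later work we know of is by Douglas and Mghirbi \cite{DM26}. They
estimate the areas of commutators between many copies of $S_3$, round each copy
to an exact representation, and apply an entropy bound. This works in several
explicit groups, including Houghton's group $H_3$ and a dyadic group with
seventeen relations. Their best example is amenable, and for fixed $\delta$ it
satisfies a lower bound $\exp(\eps^{-2+o(1)})$, which is much stronger than
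ours. In another direction, Alekseev, Liu, and Thom \cite{ALT26} use property
(T) and a structure theorem for commutants in matrix ultraproducts to obtain
non-hyperlinear groups, where the profile is eventually infinite.

Our aim is a proof of \eqref{E:slofstra} that can be checked from scratch. It
uses no embedding theorem, rounding, or entropy, and no family of commuting
subgroups.

\begin{thm}\label{T:main}
Let $\mcG$ be the group with generators $y,s,t,x,J$ and relations
\begin{gather*}
  sy=y^3s,\qquad ty=y^2t,\qquad st=ts,\qquad xs=sx,\qquad xy=yJx,\\
  J^2=1,\qquad Jg=gJ\quad\text{for }g\in\{y,s,t,x\}.
\end{gather*}
Then $J\neq1$ in $\mcG$, and
\[
  \hlp(J;\delta,\eps)\geq\frac13\cdot2^{\sqrt{\delta/\eps}/12}
  \qquad\text{for all }\delta,\eps>0.
\]
Moreover, $\hlp(J;\delta,\eps)$ is finite whenever $\delta\leq2$.
\end{thm}

Since $u^\alpha\leq1+\sqrt u$ for $u>0$ and $0<\alpha\leq1/2$, this gives
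\eqref{E:slofstra} for all such $\alpha$, with $C=(\ln2)/12$ and $C'=e^{-C}/3$.
Neither the endpoint $\alpha=1/2$ nor finiteness is obtained in \cite{Sl18}.

The idea is to store an integer $N<2^n$ in a word of length $O(n)$, using its
digits in base $3$. The generator $x$ reads the parity of $N$, and the
generator $t$ divides $N$ by two, each at a cost of $O(n)$ relations.
Alternating the two operations recovers all $n$ binary digits at a cost of
$O(n^2)$ relations. So if $n^2\eps$ is small compared with $\delta$, the space
of $d\times d$ matrices can store $n$ bits, and $d^2$ is at least of order
$2^n$.

Slofstra's theorem extends to the operator norm and the normalized Schatten
norms. Our lower bound extends to all unitarily invariant norms at once
(Remark~\ref{R:norms}). The case of the trace norm gives a bound on Cornulier's
sofic profile $\sigma$ \cite{Co13}:

\begin{cor}\label{C:sofic}
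There is a finite set $E\subset\mcG$ such that
$\sigma(E;r)\geq\frac12\cdot2^{\sqrt r/96}$ for all $r\geq2$.
\end{cor}

The derivation of a non-local game in \cite[Corollary 1.4]{Sl18} can also be
run with $\mcG$ in place of the group used there, and we do not repeat it.

Section~\ref{S:construction} contains the two facts we need about $\mcG$.
Theorem~\ref{T:main} and Corollary~\ref{C:sofic} are proved in
Section~\ref{S:proof}.

\subsection{Acknowledgements}

Deleting $s$ from our presentation and imposing $x^2=1$ gives the group of
\cite[Section 3]{SV18}. Detecting dimension with a central involution,
controlling errors by counting relations, and shortening words with digit
expansions are all ideas found in \cite{Sl18}. Encoding arithmetic with carries
by square tiles, as in Lemma~\ref{L:arithmetic}(a), is familiar from Kari's
work \cite{Ka96}. Lemma~\ref{L:dimension} is a form of the sequential decoding
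argument of \cite{ANTV02}, combined with Nayak's bound on decoding probability
\cite{Na99}. The proofs below do not rely on results from these papers.

\section{The construction}\label{S:construction}

The generators $y,s,t$ are modelled on the affine maps $z\mapsto z+1$,
$z\mapsto3z$, and $z\mapsto2z$ of $\mathbb{Q}$. We first use this model to see
that $J$ survives in $\mcG$.

\begin{lemma}\label{L:nontrivial}
The element $J$ is non-trivial in $\mcG$. For every $\eps>0$, there is a
finite-dimensional $\eps$-representation sending $J$ to $-1$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group generated by the three affine maps, which we also
call $y,s,t$. They satisfy the first three relations. The subgroup
$H=\langle y,s\rangle$ consists of maps $z\mapsto3^kz+m/3^\ell$ with
$k,\ell,m\in\mathbb{Z}$ and $\ell\geq0$. Because $3$ is odd, sending such a map
to $(-1)^m$ is a well-defined homomorphism $\chi:H\to\{\pm1\}$. Choose
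representatives $\mu$ for the cosets $H\mu$, and extend $\chi$ to a function on
$\Lambda$ by $\chi(h\mu)=\chi(h)$. Then
\[
  \chi(y\lambda)=-\chi(\lambda)\quad\text{and}\quad
  \chi(s\lambda)=\chi(\lambda)\qquad\text{for all }\lambda\in\Lambda.
\]
On $\ell^2(\Lambda)$, let $y,s,t$ act by left translation, $x$ by
multiplication by $\chi$, and $J$ by $-1$. All ten relations hold, so $J\neq1$.

For the second claim, $\Lambda$ is solvable, so it has left F{\o}lner sets $F$.
Extend the partial bijections of $F$ given by $y,s,t$ to permutations of $F$,
and restrict $x$ and $J$ to $\ell^2(F)$. By the choice of $F$, we can make each
relation hold on all but a fraction $\eps^2/4$ of the basis vectors, which
gives an $\eps$-representation.
\end{proof}

Next we do arithmetic in $\mcG$. For words $u$ and $v$, write
$u\xrightarrow{k}v$ if $u$ can be turned into $v$ in at most $k$ steps, each of
which replaces one side of a defining relation by the other inside the word.
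Fix $n\geq1$. For an integer $0\leq N<3^n$ with ternary expansion
$N=\sum_{i=0}^{n-1}N_i3^i$, put
\[
  w_N=(y^{N_0}s)(y^{N_1}s)\cdots(y^{N_{n-1}}s).
\]

\begin{lemma}\label{L:arithmetic}
Let $0\leq N<3^n$, and write $N=2M+j$ with $j\in\{0,1\}$. Then
\[
  \textup{(a)}\quad w_Nt\xrightarrow{4n}y^jt\,w_M,
  \qquad\qquad
  \textup{(b)}\quad xw_N\xrightarrow{8n}w_NJ^jx.
\]
\end{lemma}

\begin{proof}
(a) Long division of $N$ by $2$ in base $3$ produces the digits
$M_i\in\{0,1,2\}$ of $M$ and remainders $c_i\in\{0,1\}$, where
\[
  c_n=0,\qquad N_i+3c_{i+1}=c_i+2M_i,\qquad c_0=j.
\]
The first three relations of $\mcG$ give
\[
  (y^{N_i}s)(y^{c_{i+1}}t)\xrightarrow{1}y^{N_i+3c_{i+1}}st
  \xrightarrow{1}y^{c_i+2M_i}ts\xrightarrow{2}(y^{c_i}t)(y^{M_i}s).
\]
Apply this for $i=n-1,\ldots,0$ in turn.

(b) For $e\in\{0,1\}$, we have
\[
  (J^ex)\,y\xrightarrow{3}y\,(J^{1-e}x)
  \qquad\text{and}\qquad
  (J^ex)\,s\xrightarrow{2}s\,(J^ex).
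\]
Use these rules to move $x$ through $w_N$, in at most eight steps per digit.
The exponent $e$ flips once for each letter $y$, and there are
$\sum_iN_i\equiv N\equiv j\pmod2$ such letters.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

The dimension bound comes from the following piece of linear algebra.

\begin{lemma}\label{L:dimension}
Let $K_0,K_1$ be linear operators on a finite-dimensional Hilbert space $V$,
with $\norm{K_0v}^2+\norm{K_1v}^2=\norm{v}^2$ for all $v\in V$. Let $n\geq1$,
and suppose that $v_0,\ldots,v_{2^n-1}\in V$ all have norm $\rho>0$ and satisfy
\[
  \norm{K_jv_{2M+j}-v_M}\leq\frac{\rho}{2n}
  \qquad\text{for }0\leq M<2^{n-1}\text{ and }j\in\{0,1\}.
\]
Then $\dim V\geq2^n/4$.
\end{lemma}

\begin{proof}
For $N<2^n$ with binary expansion $N=\sum_{i=0}^{n-1}j_i2^i$, put
$L_N=K_{j_{n-1}}\cdots K_{j_0}$. Since $K_0$ and $K_1$ are contractions, $n$
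applications of the hypothesis give $\norm{L_Nv_N-v_0}\leq\rho/2$. Therefore
$\norm{L_Nv_N}\geq\norm{v_N}/2$.

It follows that $L_N^*L_N$ has an eigenvalue at least $1/4$, so
$\tr(L_N^*L_N)\geq1/4$. On the other hand, iterating $K_0^*K_0+K_1^*K_1=1$
gives $\sum_NL_N^*L_N=1$. Taking traces proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma~\ref{L:nontrivial}, only the lower bound remains. Let $\phi$ be an
$\eps$-representation of dimension $d$ with
$\rho:=\norm{\phi(J)-1}_f\geq\delta$, and put
\[
  n=\left\lfloor\tfrac16\sqrt{\delta/\eps}\right\rfloor .
\]
We show that $d^2\geq2^n/4$. This suffices, since it gives
$d\geq2^{n/2-1}\geq2^{-3/2}\cdot2^{\sqrt{\delta/\eps}/12}$. We may assume
$n\geq1$.

In formulas involving matrices, we write each word for its image under $\phi$.
By unitary invariance and the triangle inequality, $u\xrightarrow{k}v$ implies
$\norm{u-v}_f\leq k\eps$. Let $V$ be the $d^2$-dimensional Hilbert space of
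$d\times d$ matrices with the norm $\norm{\cdot}_f$, and define
\[
  v_N=w_N(1-J),\qquad
  K_jA=(y^jt)^{-1}\,\frac{A+(-1)^jxAx^{-1}}{2}\,t .
\]
Each $v_N$ has norm $\rho$, and the parallelogram law gives
$\norm{K_0A}_f^2+\norm{K_1A}_f^2=\norm{A}_f^2$.

Let $N=2M+j<2^n$. From Lemma~\ref{L:arithmetic} and the relations involving
$J$, we get
\begin{align*}
  w_Nt&\xrightarrow{4n}y^jt\,w_M, &
  w_NJt&\xrightarrow{4n+1}y^jt\,w_MJ,\\
  xw_N&\xrightarrow{8n}w_NJ^jx, &
  xw_NJ&\xrightarrow{8n+2}w_NJ^{1-j}x.
\end{align*}
Subtracting within each row, and using $J^j-J^{1-j}=(-1)^j(1-J)$, gives
\[
  \norm{v_Nt-y^jt\,v_M}_f\leq(8n+1)\eps,\qquad
  \norm{xv_Nx^{-1}-(-1)^jv_N}_f\leq(16n+2)\eps .
\]
By the second estimate, $K_jv_N$ is within $(8n+1)\eps$ of $(y^jt)^{-1}v_Nt$.
By the first, that matrix is within $(8n+1)\eps$ of $v_M$. Hence
\begin{equation}\label{E:step}
  \norm{K_jv_N-v_M}_f\leq(16n+2)\eps\leq18n\eps
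  \leq\frac{\delta}{2n}\leq\frac{\rho}{2n},
\end{equation}
and Lemma~\ref{L:dimension} gives $d^2\geq2^n/4$.
\end{proof}

\begin{rmk}\label{R:norms}
Suppose that $\eps$ and $\delta$ are measured in some other unitarily invariant
norm $\norm{\cdot}$. The proof of \eqref{E:step} is unchanged, and $K_0,K_1$
are contractions for this norm by the triangle inequality. So the first
paragraph of the proof of Lemma~\ref{L:dimension} gives
$\norm{L_Nv_N}\geq\norm{v_N}/2$. After rescaling, $\norm{\cdot}$ lies between
the operator norm and the unnormalized trace norm, and thus within a factor
$\sqrt d$ of the unnormalized Frobenius norm. Hence
$\norm{L_Nv_N}_f\geq\norm{v_N}_f/(2d)$, and the second paragraph gives
$d^2\geq2^n/(4d^2)$. In every unitarily invariant norm, therefore,
\[
  d\geq\tfrac12\cdot2^{\sqrt{\delta/\eps}/24}.
\]
\end{rmk}

For the corollary, recall that $\sigma(E;r)$ is the least $d$ admitting a map
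$f:E\to S_d$ with the following properties in the normalized Hamming distance:
$f(1)=1$; the permutations $f(g)f(h)$ and $f(gh)$ are within $1/r$ whenever
$g,h,gh\in E$; and distinct elements of $E$ have images at distance at least
$1-1/r$.

\begin{proof}[Proof of Corollary \ref{C:sofic}]
Let $E$ be the set of products of at most four generators, including $1$. Given
$f$ as above, send each generator $g$ to the permutation matrix of $f(g)$. Each
defining relation then holds up to Hamming distance $4/r$. Permutation matrices
at Hamming distance $\theta$ are at distance between $\theta$ and $2\theta$ in
the normalized trace norm. Since $J\neq1$ and $r\geq2$, Remark~\ref{R:norms}
applies with $\eps=8/r$ and $\delta=1/2$.
\end{proof}

We have not determined whether the exponent $1/2$ is sharp for $\mcG$.

\end{document}
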